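\documentclass[a4paper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\hypersetup{linktocpage}

\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ba}{\mathcal{G}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\id}{{\rm id}}
\newcommand{\U}{\Upsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

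\title[Reductions of homogeneous parabolic geometries]{A short proof of the reduction theorem for homogeneous parabolic geometries with generalized symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gregorovi\v c and Zalabov\'a proved that the generalized symmetries of a non--flat homogeneous parabolic geometry reduce it to a Cartan geometry modelled on an opposite parabolic subgroup. We give a short proof that uses no classification. The symmetries determine the reduction to first order, and a normalization of one scalar two--form determines the rest. We also show by an example that the uniqueness assertion of the theorem requires a normalization.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We use the language of parabolic geometries from the book \cite{parabook}. Throughout, $(\ba\to M,\om)$ is a regular normal parabolic geometry of type $(G,P)$ over a connected manifold. The Lie algebra $\fg$ is simple, $G$ may be disconnected, and the Lie group $K:=\Aut(\ba,\om)$ is transitive on $M$. We fix a point $x_0\in M$, a frame $u_0\in\ba$ over $x_0$, and a Levi decomposition $P=G_0\ltimes\exp(\fp_+)$.

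\begin{defn}
For $s$ in the center $Z(G_0)$, an \emph{$s$--symmetry} at $x_0$ is an automorphism $\phi\in K$ with $\phi(u)=us$ for some $u$ over $x_0$. These automorphisms are the \emph{generalized symmetries} at $x_0$.
\end{defn}

Gregorovi\v c and Zalabov\'a showed in \cite[Theorem 1.3]{GZ3} that generalized symmetries reduce the geometry to a simpler one. To state their theorem, we recall their notation.

Let $\Xi$ be the set of simple restricted roots that defines $\fp$. Each $\Lambda\subset\Xi$ grades $\fg$ by $\Lambda$--heights. We write $\fg=\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}\oplus\fp_{\Lambda,+}$ for the negative, zero and positive parts, and $E_\Lambda$ for the grading element. The normalizer of $\fq_\Lambda:=\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}$ in $G$ is denoted by $Q_\Lambda$. For the grading given by $\Xi$ itself, we write simply $\fg_i$, $\fg_-$, $\fp_+$ and $\fg^i:=\bigoplus_{j\geq i}\fg_j$.

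\begin{itemize}
\item For $\alpha\in\Xi$, let $V_{\alpha}\subset\fg_1$ be the irreducible $G_0$--submodule that contains the root space of $\alpha$.
\item Let $\ff\subset\fg$ be the space of values $\om_{u_0}(\xi)$ of complete infinitesimal automorphisms $\xi$. Let $\Phi$ consist of those $\alpha\in\Xi$ for which some element of $\ff\cap\fp_+$ has a non--zero component in $V_\alpha$.
\item Let $\Theta$ consist of those $\alpha\in\Xi$ for which $\Ad_s=\id$ on $V_\alpha$ whenever an $s$--symmetry exists.
\end{itemize}

Elements of $G_0$ that act by outer automorphisms may permute $\Xi$. As is implicit in \cite{GZ3}, the set $\Lambda$ is understood to be stable under these permutations, so that $G_0$ fixes $E_\Lambda$. The set $\Xi-\Phi-\Theta$ is always stable, and Remark \ref{stable} shows that the convention loses nothing.

Finally, let $B$ be the Killing form. It identifies $T^*M$ with $\ba\times_P\fp_+$, so the bracket $\wedge^2\fp_+\to\fp_+$ induces a bundle map $\delta:\wedge^2T^*M\to T^*M$. Up to sign, this is the Kostant codifferential of the trivial representation.

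\begin{thm}\label{main}
Let $(\ba\to M,\om)$ be non--flat and let $\Lambda\subset\Xi-\Phi-\Theta$. Then $M$ carries a Cartan geometry $(\ba_\Lambda\to M,\om^\Lambda)$ of type $(Q_\Lambda,Q_\Lambda\cap P)$ with the following properties.
\begin{enumerate}
\item It induces the same regular infinitesimal flag structure as $(\ba\to M,\om)$. For the projective and contact projective types, it also induces the same finer underlying structure of \cite[Sections 3.1.15--16]{parabook}.
\item Its automorphism group is $K$.
\item The components $\om^\Lambda_-$ and $\om^\Lambda_0$ of $\om^\Lambda$ in $\fg_{\Lambda,-}$ and $\fg_{\Lambda,0}$ are $K$--invariant.
\item The bundle $VM:=\ba_\Lambda\times_{Q_\Lambda\cap P}\fg_{\Lambda,0}/(\fg_{\Lambda,0}\cap\fp)$ is a $K$--invariant distribution on $M$.
\item The form $\om^\Lambda_-$ identifies $T^{\Lambda,-}M:=\ba_\Lambda\times_{Q_\Lambda\cap P}\fg_{\Lambda,-}$ with a $K$--invariant complement of $VM$ in $TM$.
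\item The form $\om^\Lambda_0$ induces a $K$--invariant connection on $T^{\Lambda,-}M$.
\end{enumerate}
Here $\ba_\Lambda$ is a $K$--invariant subbundle of $\ba$, and $\om^\Lambda$ is the $\fq_\Lambda$--part of the restriction of $\om$. There is exactly one such subbundle for which the two--form $F$ on $M$ given by $dB(E_\Lambda,\om^\Lambda)$ satisfies
\begin{equation}\label{norm}
\delta F=0\quad\text{on }T^{\Lambda,-}M.
\end{equation}
In particular, the normalized geometry is determined up to isomorphism by $\Lambda$ and the isomorphism class of $(\ba\to M,\om)$.
\end{thm}
\begin{proof}
Theorem \ref{inv} provides the unique invariant subbundle satisfying \eqref{norm}. Proposition \ref{props}, which applies by Lemma \ref{sl2}, gives the claims (1)--(6).
\end{proof}

\begin{rem}\label{unique}
In \cite{GZ3}, the geometry is said to be unique up to isomorphism, and no normalization is imposed. Read as a characterization by (1)--(6), this is false, even among the geometries constructed there. Corollary \ref{all} says exactly when those geometries are all isomorphic, and Appendix \ref{ApA} gives a non--flat example where they are not. We therefore prove uniqueness in the form stated above. The rest of the statement is that of \cite{GZ3}.
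\end{rem}

The difficulty is that the symmetries may act trivially on parts of $\fp_{\Lambda,+}$.

\begin{example}
For generalized path geometries, $\fg=\fsl(n+1,\R)$ and $\Xi=\{\alpha_1,\alpha_2\}$. If $\Lambda=\Xi$, then we are looking for an invariant Weyl structure. A symmetry that acts by $-1$ on $\fg_1$ acts trivially on $\fg_2$, so it cannot select the $\fg_2$--component of the Weyl structure. The condition \eqref{norm} selects it.
\end{example}

The proof in \cite[Sections 3 and 4]{GZ3} enlarges the isotropy group to an algebraic group by an iterated construction, and then conjugates its unipotent radical step by step. It relies on the prolongation results of Kruglikov and The \cite{KT} and on a case by case inspection of classification tables. We know of no other proof. The later article \cite{GZ4} obtains invariant classes of Weyl connections from local symmetries, under a prolongation rigidity hypothesis.

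Our proof has two steps. Firstly, every first--order reduction has a unique lift satisfying \eqref{norm}, and this needs neither symmetries nor homogeneity. Secondly, the symmetries are central in the action of the isotropy group on first--order reductions, so this action has a fixed point. Non--flatness serves only to dispose of $\fsl(2,\R)$ and $\fsl(2,\C)$. For all other $\fg$, the theorem holds for flat geometries as well.

The tools are known, and what we add is their use for this problem. The first step adapts the construction of the first BGG splitting operator \cite{CSS,CD} for the trivial representation, which goes back to Rumin \cite{Rumin} in the contact case. The same idea extends partial connections in \cite[Proposition 3.5]{EG} and \cite[Lemma 4.1]{GS}. Weyl structures are encoded by connections on a line bundle in \cite[Theorem 3.12]{Weyl} and by grading elements in \cite{CDS}. Lemma \ref{rigid} is the familiar fact that normality determines the Rho--tensor. Lemma \ref{transl} is a weak form of \cite[Lemma 3.6]{GZ2}. We prove both, and no result of \cite{GZ2,GZ3,GZ4,KT} is used.

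\smallskip
{\bf Outline of the article.}
In the second section, we describe reductions by equivariant functions and show that every invariant reduction has the properties (1)--(6), see Proposition \ref{props}. In the third section, we normalize reductions, see Theorem \ref{lift}. In the fourth section, we use the symmetries to obtain an invariant reduction, see Theorem \ref{inv}. Appendix \ref{ApA} contains the example announced in Remark \ref{unique}.

\section{Reductions and their properties}\label{dva}

We fix $\Lambda\subset\Xi$ and abbreviate as follows.
\begin{itemize}
\item We put $E:=E_\Lambda$, $\fn:=\fp_{\Lambda,+}$, $\fn_i:=\fn\cap\fg_i$ and $\fn^i:=\fn\cap\fg^i$.
\item We write $Y_i$ for the $\fg_i$--component of $Y\in\fg$.
\item We denote by $\theta$ the Cartan involution underlying the restricted root system, and put $\langle X,Y\rangle:=-B(X,\theta Y)$.
\end{itemize}
The subspace $\fn\subset\fp_+$ is $P$--invariant, $[E,\fp]\subset\fn$, and $\ad_E$ is invertible on each $\fn_i$. The form $\langle\ ,\ \rangle$ is positive definite, distinct root spaces are orthogonal, and $\theta$ reverses both gradings. We will need that
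\begin{equation}\label{triple}
[U,[U,\theta U]]\neq0\quad\text{for }0\neq U\in\fg_i,\ i>0.
\end{equation}
Indeed, $A:=[U,\theta U]$ is non--zero because $B(E_\Xi,A)=-i\langle U,U\rangle$. Since $\theta A=-A$, we get $\langle[U,A],U\rangle=\langle A,A\rangle>0$.

\begin{lem}\label{orbit}
The $P$--orbit of $E$ is $E+\fn$, and the stabilizer of $E$ is $Q_\Lambda\cap P$.
\end{lem}
\begin{proof}
The group $P$ preserves $E+\fn$, since $G_0$ fixes $E$ and $[E,\fp_+]\subset\fn$. Given $Y\in\fn^i$, choose $W\in\fn^i$ with $[E,W]=Y$. Then $\Ad_{\exp W}(E+Y)\in E+\fn^{i+1}$, and transitivity follows by induction. An element fixing $E$ normalizes $\fq_\Lambda$. Conversely, $p\in Q_\Lambda\cap P$ satisfies $\Ad_pE-E\in\fq_\Lambda\cap\fn=0$.
\end{proof}

\begin{defn}
A \emph{reduction} is a smooth $P$--equivariant map $Z:\ba\to E+\fn$. It is \emph{invariant} if $Z\circ\phi=Z$ for all $\phi\in K$. We put $\ba_Z:=Z^{-1}(E)$, and denote by $\om^Z$ the component in $\fq_\Lambda$ of the restriction of $\om$ to $\ba_Z$, with respect to $\fg=\fq_\Lambda\oplus\fn$.
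\end{defn}

By Lemma \ref{orbit}, $Z\mapsto\ba_Z$ is a bijection onto the set of principal $(Q_\Lambda\cap P)$--subbundles of $\ba$. The group $Q_\Lambda\cap P$ fixes $E$, so it preserves the $\Lambda$--grading. Thus $\om^Z$ is equivariant and reproduces the generators of fundamental vector fields. Since $\om^Z\equiv\om$ modulo $\fp$, it also induces isomorphisms $T_xM\cong\fg/\fp=\fq_\Lambda/(\fq_\Lambda\cap\fp)$. Hence $\om^Z$ is a Cartan connection of type $(Q_\Lambda,Q_\Lambda\cap P)$.

The next lemma shows that discarding the $\fn$--part of $\om$ loses no information.

\begin{lem}\label{rigid}
Suppose $\fg$ is neither $\fsl(2,\R)$ nor $\fsl(2,\C)$. If $\om'$ is a normal Cartan connection on $\ba$ and $\om'-\om$ has values in $\fp_+$, then $\om'=\om$.
\end{lem}
\begin{proof}
We use three standard facts about the complex $(\wedge^\bullet\fg_-^*\otimes\fg,\partial)$.
\begin{itemize}
\item If a regular Cartan connection is changed by $\Psi$ of homogeneity at least $\ell\geq1$, with component $\Psi_\ell$ in homogeneity $\ell$, then its curvature changes by $\partial\Psi_\ell$ plus terms of higher homogeneity \cite[Proposition 3.1.10]{parabook}.
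\item The Kostant codifferential $\partial^*$ preserves homogeneity and is injective on the image of $\partial$ \cite[Section 3.1.11]{parabook}.
\item The space $H^1(\fg_-,\fg)$ vanishes in homogeneities $\ell\geq2$. Indeed, by Kostant's theorem \cite{Kostant}, the homogeneities that occur are $1-{\rm ht}(s_\alpha\mu)$. Here $\alpha$ is a crossed simple root of $\fg_\C$, $\mu$ is the highest root of a simple ideal, and ${\rm ht}$ is the degree in the grading. The root $s_\alpha\mu$ is positive unless that ideal is $\fsl(2,\C)$.
\end{itemize}
View $\om'-\om$ as a function $\Psi:\ba\to\fg_-^*\otimes\fp_+$, and let $\ell\geq2$ be the lowest homogeneity that occurs in it. Normality of both connections gives $\partial^*\partial\Psi_\ell=0$, hence $\partial\Psi_\ell=0$. So at each point there is $W\in\fg_\ell$ with $\Psi_\ell(X)=[X,W]$ for all $X\in\fg_-$. For $X=\theta W$, this value lies in $\fg_0\cap\fp_+=0$. Thus $W=0$ by \eqref{triple}, which contradicts the choice of $\ell$.
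\end{proof}

\begin{prop}\label{props}
Suppose that $\Lambda=\emptyset$, or that $\fg$ is neither $\fsl(2,\R)$ nor $\fsl(2,\C)$. For every invariant reduction $Z$, the geometry $(\ba_Z\to M,\om^Z)$ has the properties (1)--(6) of Theorem \ref{main}.
\end{prop}
\begin{proof}
The difference of two Cartan connections on $\ba$ is horizontal and equivariant. So if it has values in $\fn$ on $T\ba_Z$, then it has values in $\fn$ everywhere.

(1) The form $\om^Z$ extends to a Cartan connection of type $(G,P)$ on $\ba=\ba_Z\times_{Q_\Lambda\cap P}P$. By the above, the extension agrees with $\om$ modulo $\fn\subset\fp_+$. Both underlying structures in (1) are defined by the Cartan connection modulo $\fp_+$, so they agree.

(2) Elements of $K$ preserve $\ba_Z$ and $\om^Z$. Conversely, extend an automorphism $\psi$ of $(\ba_Z,\om^Z)$ equivariantly to $\ba$. Then $\psi^*\om$ is a normal Cartan connection, and $\psi^*\om-\om$ has values in $\fn$. It vanishes by Lemma \ref{rigid}, or because $\fn=0$ if $\Lambda=\emptyset$. Thus $\psi\in K$.

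(3)--(5) The group $K$ preserves $\om^Z$, hence both of its components. The decomposition
$$\fg/\fp=\fg_{\Lambda,-}\oplus\fg_{\Lambda,0}/(\fg_{\Lambda,0}\cap\fp)$$
is $(Q_\Lambda\cap P)$--invariant. It induces the $K$--invariant splitting $TM=T^{\Lambda,-}M\oplus VM$, in which $\om^Z_-$ is the projection onto the first summand.

(6) For an equivariant function $f:\ba_Z\to\fg_{\Lambda,-}$, the form $df+[\om^Z_0,f]$ is horizontal and equivariant. This defines the connection, which is $K$--invariant by (3).
\end{proof}

\begin{lem}\label{sl2}
If $\fg$ is $\fsl(2,\R)$ or $\fsl(2,\C)$ and the geometry is non--flat, then $\Theta=\Xi$. So only $\Lambda=\emptyset$ occurs in Theorem \ref{main}.
\end{lem}
\begin{proof}
For $\fsl(2,\R)$, we have $\dim M=1$ and every geometry is flat. For $\fsl(2,\C)$, normality says that the curvature $\ka$ has values in $\wedge^2_\R\fg_1\otimes\fg_1$, and $\ka$ vanishes nowhere by homogeneity. An element $s\in Z(G_0)$ acts on $\fg_1\cong\C$ by a complex number $j$, hence on $\ka$ by $|j|^2j$. An $s$--symmetry therefore forces $j=1$.
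\end{proof}

\section{The normalization}\label{tri}

In this section, we only use that $\om$ is regular. We identify differential forms on $M$ with equivariant functions on $\ba$. In particular, the function $\U:\ba\to\fp_+$ corresponds to the one--form whose pullback is $B(\U,\om)$.

Let $Z$ be a reduction. The one--form $B(Z,\om)$ on $\ba$ is $P$--invariant, and its value on the fundamental vector field of $A\in\fp$ is the constant $B(E,A)$. By Cartan's formula, its differential is horizontal and invariant. So it descends to a two--form $F_Z$ on $M$. Every other reduction is $Z+\U$ for a one--form $\U:\ba\to\fn$, and
$$F_{Z+\U}=F_Z+d\U.$$

\begin{defn}
The reduction $Z$ is \emph{normalized} if the equivariant function
$$N(Z):=[Z,\delta F_Z]:\ba\to\fn^2$$
vanishes.
\end{defn}

This is the condition \eqref{norm}. Indeed, $F_Z$ pulls back to $dB(E,\om^Z)$ on $\ba_Z$. There, $N(Z)=0$ says that $\delta F_Z$ has no component in $\fn\cong\fg_{\Lambda,-}^*$. In particular, the condition depends only on the isomorphism class of $(\ba_Z,\om^Z)$.

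For $Y\in\fp_+$, define $\partial Y\in\wedge^2\fg_-^*\cong\wedge^2\fp_+$ by $\partial Y(X,X'):=-B(Y,[X,X'])$. Then $\Box:=\delta\circ\partial$ is a $G_0$--equivariant endomorphism of $\fp_+$.

\begin{lem}\label{box}
Let $i\geq2$.
\begin{enumerate}
\item The map $\Box$ restricts to an automorphism of $\fn_i$.
\item If a one--form $\U$ has values in $\fg^i$, then $\delta d\U\equiv\Box\U_i$ modulo $\fg^{i+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose an orthonormal basis $R_a$ of $\fp_+$ consisting of restricted root vectors. The dual basis of $\fg_-$ with respect to $B$ is $X_a:=-\theta R_a$. For $F\in\wedge^2\fp_+$ and $Y\in\fp_+$, we get
$$\delta F=\sum_{a<b}F(X_a,X_b)\,[R_a,R_b],\qquad \Box Y=\sum_{a<b}\langle Y,[R_a,R_b]\rangle\,[R_a,R_b].$$
Thus $\Box$ preserves each root space and is positive definite on $[\fp_+,\fp_+]=\fg^2$. This proves (1).

Modulo $\fg^{i+1}$, the first formula involves only the values $F(X,X')$ with $X\in\fg_{-l}$, $X'\in\fg_{-m}$, $l,m\geq1$ and $l+m\leq i$. Fix a frame, and extend the tangent vectors given by such $X$ and $X'$ to sections $\xi$ of $T^{-l}M$ and $\xi'$ of $T^{-m}M$. The form $\U$ annihilates $T^{-i+1}M$, which contains $\xi$ and $\xi'$. So in this frame
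$$d\U(\xi,\xi')=-\U([\xi,\xi'])=-B(\U_i,[X,X']).$$
The last equality is regularity: the bracket of vector fields induces the bracket of $\fg_-$ on the associated graded of $TM$. This proves (2).
\end{proof}

Consider the affine space $\bA:=(E+\fn)/\fn^2$ with the induced action of $P$. We call smooth equivariant maps $\ba\to\bA$ \emph{first--order reductions}.

\begin{thm}\label{lift}
Every first--order reduction lifts to exactly one normalized reduction.
\end{thm}
\begin{proof}
The lifts are the sections of an affine bundle over $M$, so one exists. Let $Z$ be a lift and let $\U$ have values in $\fn^i$, $i\geq2$. Then
$$N(Z+\U)=N(Z)+[Z,\delta d\U]+[\U,\delta F_{Z+\U}],$$
and Lemma \ref{box}(2) gives
\begin{equation}\label{change}
N(Z+\U)\equiv N(Z)+[E,\Box\U_i]\mod\fn^{i+1}.
\end{equation}
By Lemma \ref{box}(1), $\ad_E\circ\Box$ induces an automorphism of the vector bundle $\ba\times_P(\fn^i/\fn^{i+1})$. So if $N(Z)$ has values in $\fn^i$, then we can choose $\U$ such that $N(Z+\U)$ has values in $\fn^{i+1}$. Starting from $i=2$, we reach a normalized lift in finitely many steps.

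If $Z$ and $Z+\U$ are both normalized lifts, then $\U$ has values in $\fn^2$. Now \eqref{change} gives $\U_i=0$ successively for $i=2,3,\dots$.
\end{proof}

\section{The reduction given by generalized symmetries}\label{ctyri}

From now on, $\Lambda\subset\Xi-\Phi-\Theta$. Let
$$H:=\{h\in P: \phi(u_0)=u_0h\text{ for some }\phi\in K\}$$
be the isotropy group in the frame $u_0$. The Lie algebra of $K$ consists of the complete infinitesimal automorphisms, and $\ba\cong K\times_HP$, see \cite[Sections 1.5.11 and 1.5.15]{parabook}. Hence $\Ad_H$ preserves $\ff$, and $\ff+\fp=\fg$.

We have $\fg_1=\fn_1\oplus(\fg_1\cap\fg_{\Lambda,0})$, and $\fn_1$ is the direct sum of the distinct modules $V_\alpha$, $\alpha\in\Lambda$. We identify $\bA$ with $\fn_1$ by taking $E$ as the origin. Then $g_0\exp(W)\in P$ acts by
\begin{equation}\label{action}
Y\mapsto\Ad_{g_0}(Y-U),
\end{equation}
where $U$ is the $\fn_1$--component of $W$.

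\begin{lem}\label{transl}
The group $H\cap\exp(\fp_+)$ acts trivially on $\bA$.
\end{lem}
\begin{proof}
Let $h=\exp(W)\in H$, and let $U$ be the $\fn_1$--component of $W$. Choose $X\in\ff$ with $X\equiv\theta U$ modulo $\fp$. The element $(\Ad_h-\id)^2X$ lies in $\ff\cap\fp_+$, and its $\fg_1$--component is $[W_1,[W_1,\theta U]]$. Now $W_1-U\in\fg_{\Lambda,0}$, so $[W_1-U,\theta U]\in\fg_0\cap\fg_{\Lambda,-}=0$. Hence the $\fn_1$--component of $(\Ad_h-\id)^2X$ is $[U,[U,\theta U]]$. It vanishes because $\Lambda\cap\Phi=\emptyset$, and so $U=0$ by \eqref{triple}.
\end{proof}

\begin{thm}\label{inv}
There is exactly one reduction that is both invariant and normalized.
\end{thm}
\begin{proof}
We claim that $H$ has exactly one fixed point in $\bA$. By \eqref{action}, the action is a product of affine actions on the modules $V_\alpha\subset\fn_1$, so we may treat them one at a time. Since $\alpha\notin\Theta$, there is an $s$--symmetry with $\Ad_s\neq\id$ on $V_\alpha$. By Schur's lemma, $\Ad_s-\id$ is invertible on $V_\alpha$. In the frame $u_0$, this symmetry is an element $h_s\in H\cap s\exp(\fp_+)$. Its affine action on $V_\alpha$ has linear part $\Ad_s$, and thus has a unique fixed point.

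As $s$ is central in $G_0$, the commutator of $h_s$ with any $h\in H$ lies in $H\cap\exp(\fp_+)$. By Lemma \ref{transl}, the actions of $h$ and $h_s$ commute. So $h$ preserves the fixed point of $h_s$, and the claim follows.

Since $\ba\cong K\times_HP$, the claim says that there is exactly one $K$--invariant first--order reduction. Let $Z$ be its normalized lift from Theorem \ref{lift}. For $\phi\in K$, the map $Z\circ\phi$ is another normalized lift, so $Z\circ\phi=Z$. Every invariant normalized reduction lifts the same first--order reduction, and hence equals $Z$.
\end{proof}

This completes the proof of Theorem \ref{main}. In particular, $H\subset Q_\Lambda\cap P$ if we take $u_0\in\ba_Z$. The geometries constructed in \cite[Section 2]{GZ3} come from arbitrary frames with this property, that is, from arbitrary invariant reductions. They are related as follows.

\begin{cor}\label{all}
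The invariant reductions form an affine space over the space $\fn^H$ of $H$--fixed vectors in $\fn$. The corresponding Cartan geometries are all isomorphic if and only if $\fn^H=0$.
\end{cor}
\begin{proof}
The invariant reductions are the maps $Z+\U$, where $Z$ is the normalized one and $\U:\ba\to\fn$ is equivariant and $K$--invariant. Such $\U$ correspond to elements of $\fn^H$. If $\U\neq0$, then $Z+\U$ is not normalized by Theorem \ref{inv}. Since \eqref{norm} is preserved by isomorphisms, the geometries given by $Z$ and $Z+\U$ are not isomorphic.
\end{proof}

\begin{rem}\label{stable}
Suppose $\Lambda$ is not stable under $G_0$. Let $P'\subset P$ be the subgroup of finite index that preserves $\Lambda$; it contains $Q_\Lambda\cap P$. The claims (1) and (2) can then hold only if $\ba$ has a $K$--invariant $P'$--subbundle. If it has one, then our proof applies to this subbundle, with $P'$ in place of $P$ and $V_\alpha\cap\fn$ in place of $V_\alpha$.
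\end{rem}

\appendix

\section{Example}\label{ApA}

We show that $\fn^H$ can be non--zero under the assumptions of Theorem \ref{main}. Let $e_1,e_2,e_3$ be a basis of $\mathfrak{su}(2)$ with $[e_1,e_2]=e_3$ and cyclically. For $t>1$, consider the left--invariant CR structure on $M=SU(2)$ whose contact distribution is spanned by $e_1$ and $e_2$, with $Je_1=te_2$. It is not spherical, see \cite{CapSU}. So it defines a non--flat homogeneous parabolic geometry with $G=PSU(2,1)$ and $G_0\cong\C^\times$.

The norm of the harmonic curvature is a nowhere vanishing density of non--zero weight. It therefore singles out a $K$--invariant contact form $\U$, and with it a $K$--invariant exact Weyl structure \cite[Theorem 3.12]{Weyl}. Thus $H\subset G_0$ in a suitable frame, and $\Phi=\emptyset$. The inner automorphism of $SU(2)$ given by $(e_1,e_2,e_3)\mapsto(-e_1,-e_2,e_3)$ preserves the CR structure. It is an $s$--symmetry at the identity with $\Ad_s=-\id$ on $\fg_1$, so $\Theta=\emptyset$.

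We may therefore take $\Lambda=\Xi$, and $\U$ gives a non--zero element of $\fg_2\cap\fn^H$. If $Z$ is the normalized invariant reduction, then both $Z$ and $Z+\U$ yield geometries with the properties (1)--(6), by Proposition \ref{props}. By the proof of Corollary \ref{all}, these two geometries are not isomorphic.

\end{document}
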